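\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\grE}{\mathsf{E}}
\newcommand{\grZ}{\mathsf{Z}}
\newcommand{\SK}{\mathrm{SK}_1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\wi}{\widetilde}
\newcommand{\St}[1]{\Sigma_\tau(#1)}
\newcommand{\Stp}[1]{\Sigma_\tau'(#1)}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Unitary $SK_1$ of a graded division ring and its quotient]
{A short proof that a graded division ring and its quotient division ring
have the same unitary $SK_1$}
\author{Claude}
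\date{Autonomous unpublished manuscript}

\begin{abstract}
Wadsworth and Yanchevski\u\i\ proved that
$\SK(\grE,\tau)\cong\SK(q(\grE),\tau)$ for every graded division algebra $\grE$
with torsion-free abelian grade group and unitary graded involution $\tau$.
We give a short elementary proof. An element of $\grE$ is joined to one of its
homogeneous components by a polynomial in a central variable, and induction on the
degree of this polynomial shows that the two elements have the same class.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $K$, and let
$\tau$ be a unitary involution on $D$, that is, an antiautomorphism with
$\tau^2=\id$ which is nontrivial on $K$. Call an element \emph{symmetric} if
$\tau$ fixes it. The reduced unitary Whitehead group of $D$ is
$$
\SK(D,\tau)\,=\,\Stp D\big/\St D,
$$
where $\St D$ is generated by the symmetric elements of $D^*$, and $\Stp D$
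consists of the elements of $D^*$ with symmetric reduced norm.

The same definitions apply to a graded division algebra
$\grE=\bigoplus_{\gamma\in\Gamma_\grE}\grE_\gamma$ with a unitary involution
$\tau$ that preserves each $\grE_\gamma$. Inverting the nonzero central elements
of $\grE$ produces a division algebra $q(\grE)$, to which $\tau$ extends.
Our purpose is to give a new proof of the following result of Wadsworth and
Yanchevski\u\i\ \cite[Th.~1.1]{WY}.

\begin{theorem}\label{th:main}
Let $\grE$ be a graded division algebra, finite-dimensional over its center, whose
grade group is torsion-free abelian. For any unitary graded involution $\tau$ on
$\grE$, the inclusion $\grE\subseteq q(\grE)$ induces an isomorphism
$$
\SK(\grE,\tau)\,\cong\,\SK(q(\grE),\tau).
$$
\end{theorem}

The theorem makes the graded calculations of Hazrat and Wadsworth \cite{HaW2}
available for division algebras of twisted rational functions. It also contains
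Yanchevski\u\i's Stability Theorem $\SK(D,\tau)\cong\SK(D(x),\tau)$.
Yanchevski\u\i\ treated twisted rational functions in one variable in
\cite{Y1,Y2}; his work on several variables is described in \cite[\S\,1]{WY}.
The nonunitary counterpart of Th.~\ref{th:main} is \cite[Th.~5.7]{HaW1}. It was
recently reproved by Khanh, Khoa, and Wadsworth \cite{KKW}, who show that the
cokernel of $K_1(\grE)\to K_1(q(\grE))$ is torsion-free.

Injectivity in Th.~\ref{th:main} is easy, and we repeat the argument of
\cite[Lemma~2.3(ii)]{HaW2}. The only earlier proof of surjectivity known to us is
the one in \cite{WY}. It reduces to $\Gamma_\grE\cong\Z^m$ and proceeds by
induction on $m$. The induction uses the divisor group of a twisted polynomial
ring, with the exact sequence and the injective norm map of \cite[\S\,5]{HaW1},
and a cohomological calculation for a generalized dihedral group acting on
divisors. It also needs the inclusion $[D^*,D^*]\subseteq\St D$, the independence
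of $\St D$ from the choice of involution, a vanishing theorem from \cite{HaW2},
and separate arguments in several degenerate cases.

None of these is used here. Put $Q=q(\grE)$. Instead of removing the twisted
variables of $\grE$ one at a time, we adjoin one \emph{central} variable $t$ to
$Q$ and make two observations.
\begin{enumerate}
\item[(a)] If $a\in\grE\setminus\{0\}$ has symmetric reduced norm, there is an
$f\in Q[t]$ with symmetric reduced norm such that $f(1)=a$ and $f(0)$ is a
nonzero homogeneous component of $a$.
\item[(b)] If $f\in Q[t]$ is nonconstant and has symmetric reduced norm, then $fg$
is symmetric for some nonzero $g$ of smaller degree. By induction on the degree,
$f(0)$ and $f(1)$ agree modulo $\St Q$ whenever both are nonzero.
\end{enumerate}
Together they give surjectivity, for all grade groups and all characteristics at
once. Apart from the set-up of the theorem, the proof uses only the elementary
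properties of the reduced norm listed in \S\,2.

Both steps have antecedents. The construction in (a) adapts the Swan--Weibel
homotopy $\sum a_i\mapsto\sum a_it^i$ of a positively graded ring (see, e.g.,
\cite[Def.~3.1]{B}). Stavrova \cite{S} uses a related ``diagonal argument'' for
Whitehead groups of loop reductive groups in characteristic~$0$.
The conclusion of (b) is not new as a statement: it can be deduced from the
Stability Theorem by specialization, and it reflects the link between unitary
$\SK$ and $R$-equivalence found by Chernousov and Merkurjev \cite{CM}. We prove it
directly. The idea of symmetrizing a relation $fk=h\tau(f)$ in order to lower a
degree comes from the proof of \cite[Lemma~3.2]{WY}, where $f$ is an irreducible
twisted polynomial and the relation comes from an isomorphism of simple modules.
What is new is that (a) reduces the whole theorem to one untwisted variable, and
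that in this setting the relation can be written down for any $f$ with symmetric
reduced norm, with no factorization theory.

\section{Graded division algebras and unitary involutions}

We first fix the setting; see \cite[\S\,2 and Prop.~3.2(i)]{HaW1} for details.
A \emph{graded division algebra} is a ring
$\grE=\bigoplus_{\gamma\in\Gamma_\grE}\grE_\gamma$, graded by a torsion-free
abelian group $\Gamma_\grE$, which has finite rank over its center $\grZ$ and in
which all nonzero homogeneous elements are invertible. The group $\Gamma_\grE$
admits a total ordering. Comparing lowest and highest terms shows that $\grE$ has
no zero divisors and that its units are homogeneous. The center $\grZ$ is a graded
subring. If $q(\grZ)$ is its field of fractions, then
$$
q(\grE)\,=\,\grE\otimes_\grZ q(\grZ)
$$
is a division algebra with center $q(\grZ)$, and $\Nrd_\grE$ is the restriction of
$\Nrd_{q(\grE)}$ to $\grE$. Every automorphism or antiautomorphism of $\grE$
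extends uniquely to $q(\grE)$. A \emph{unitary graded involution} on $\grE$ is an
involution $\tau$ with $\tau|_\grZ\ne\id$ and $\tau(\grE_\gamma)=\grE_\gamma$ for
all $\gamma$.

We use two standard properties of reduced norms (see \cite[\S\,22]{D}).
\begin{enumerate}
\item[(N1)] Let $A$ be a central simple $K$-algebra of degree $n$. The map
$\Nrd_A$ is multiplicative and vanishes exactly on the nonunits. In coordinates
for a $K$-base of $A$ it is given by a form of degree $n$ over $K$, and the same
form gives the reduced norm of $A\otimes_KL$ for every field $L\supseteq K$.
\item[(N2)] If $\rho$ is a ring automorphism or antiautomorphism of a division
algebra $D$, not necessarily trivial on the center, then
$\Nrd_D\circ\rho=\rho\circ\Nrd_D$.
\end{enumerate}
For (N2), recall that $\Nrd_D(a)=\big((-1)^d\mu(0)\big)^{n/d}$, where $n$ is the
degree of $D$ and $\mu$ is the minimal polynomial of $a$ over the center, of
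degree $d$; the minimal polynomial of $\rho(a)$ is $\rho(\mu)$.
In view of (N1), we usually omit the subscript on $\Nrd$.

By (N2), symmetric elements have symmetric reduced norm, so
$\St D\subseteq\Stp D$. Also, $\St D$ is normal in $D^*$, since
$bsb\inv=\big(bs\tau(b)\big)\big(b\tau(b)\big)\inv$ and both factors are symmetric
when $s$ is. The same remarks hold for $\grE$.

\section{Polynomials with symmetric reduced norm}

In this section $D$ is a division algebra of degree $n$ over its center $K$, with
a unitary involution $\tau$. Let $T=D[t]$, where $t$ is a central variable, and
extend $\tau$ by $\tau(t)=t$. Reduced norms of elements of $T$ are taken in
$D(t)=D\otimes_KK(t)$. By (N1), for nonzero $f\in T$ the norm $\Nrd(f)$ is a
polynomial in $K[t]$ of degree $n\deg(f)$, and taking reduced norms commutes with
reduction modulo an irreducible polynomial of $K[t]$.

\begin{lemma}\label{lem:descent}
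Let $f\in T$ have positive degree and symmetric reduced norm. Then there is a
nonzero $g\in T$ such that $\deg(g)<\deg(f)$ and $fg$ is symmetric.
\end{lemma}

\begin{proof}
Let $p\in K[t]$ be an irreducible factor of $\Nrd(f)=\Nrd(\tau(f))$. Then
$A=T/pT=D\otimes_KK[t]/(p)$ is a central simple algebra over the field $K[t]/(p)$,
and the images of $f$ and $\tau(f)$ in $A$ have reduced norm $0$. So there are
nonzero $u,v\in A$ with $fu=0$ and $v\tau(f)=0$. As $A$ is simple, $AuA=A$, and
hence $uAv\ne0$. Represent a nonzero element of $uAv$ by $w\in T$ with
$\deg(w)<\deg(p)$. Then
$$
h\,=\,fw/p\qquad\text{and}\qquad k\,=\,w\tau(f)/p
$$
are nonzero elements of $T$ of degree less than $\deg(f)$. They satisfy
$fk=h\tau(f)$, and applying $\tau$ gives $\tau(fk)=f\tau(h)$.

For $c\in K$, put $g_c=ck+\tau(c)\tau(h)$. Then $\deg(g_c)<\deg(f)$, and
$$
fg_c\,=\,cfk+\tau(cfk)
$$
is symmetric. If $g_1\ne0$, take $g=g_1$. Otherwise $g_c=(c-\tau(c))k$, and we
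take $g=g_c$ for any $c\in K$ with $\tau(c)\ne c$.
\end{proof}

\begin{proposition}\label{prop:values}
Let $f\in T$ have symmetric reduced norm, and suppose that $f(0)$ and $f(1)$ are
nonzero. Then $f(0)\equiv f(1)\pmod{\St D}$.
\end{proposition}

\begin{proof}
We use induction on $\deg(f)$, the case of a constant being trivial. If
$\deg(f)>0$, choose $g$ as in Lemma~\ref{lem:descent}, of least possible degree.
Then $g(0)$ and $g(1)$ are nonzero, since otherwise we could divide $g$ by the
central symmetric polynomial $t$ or $t-1$. The norm $\Nrd(g)=\Nrd(fg)/\Nrd(f)$ is
symmetric, so $g(0)\equiv g(1)$ by induction. Evaluation at $0$ and at $1$ are
ring homomorphisms $T\to D$ commuting with $\tau$. Hence $f(0)g(0)$ and $f(1)g(1)$
are symmetric elements of $D^*$, and
$$
f(0)\,\equiv\,g(0)\inv\,\equiv\,g(1)\inv\,\equiv\,f(1)\pmod{\St D}.\qedhere
$$
\end{proof}

\begin{remark}
That $\tau$ is unitary was used only in the last sentence of the proof of
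Lemma~\ref{lem:descent}, but it cannot be dropped. For the real quaternions with
their standard involution, $f=t-i$ has reduced norm $t^2+1$, while
$f(0)\inv f(1)=1+i$ does not lie in $\St D=\mathbb{R}^*$.
\end{remark}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Q=q(\grE)$, let $K=q(\grZ)$, and let $n$ be the degree of $Q$. We have
$\Stp\grE=\Stp Q\cap\grE^*$ and $\St\grE\subseteq\St Q$, so the inclusion induces
a homomorphism $\SK(\grE,\tau)\to\SK(Q,\tau)$.

\smallskip
\emph{Injectivity.} Fix a total ordering of the group $\Gamma_\grE$, and let
$\lambda(c)$ be the nonzero homogeneous component of lowest degree of
$c\in\grE\setminus\{0\}$. The map $\lambda$ is multiplicative, commutes with
$\tau$, and sends central elements to central elements. So
$cz\inv\mapsto\lambda(c)\lambda(z)\inv$, for $z\in\grZ\setminus\{0\}$, defines a
homomorphism $\lambda\colon Q^*\to\grE^*$ which commutes with $\tau$ and is the
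identity on $\grE^*$. Therefore
$\St Q\cap\grE^*\subseteq\lambda(\St Q)\subseteq\St\grE$, as required.

\smallskip
\emph{Surjectivity.} Let $a\in\Stp Q$. After multiplying $a$ by a symmetric
element $z\tau(z)$, where $z\in\grZ$ is a denominator for $a$, we may assume that
$a\in\grE$. Write $a=\sum_{\gamma\in S}a_\gamma$, with $S\subseteq\Gamma_\grE$
finite and $a_\gamma\in\grE_\gamma\setminus\{0\}$. The group generated by $S$ is
free abelian of finite rank, so it has a homomorphism to $\Z$ that is injective on
$S$. Since $\QQ$ is divisible, this extends to a homomorphism
$\varphi\colon\Gamma_\grE\to\QQ$. Let $\delta$ be the element of $S$ at which
$\varphi$ is least, let $m=\varphi(\delta)$, and set
$$
f\,=\,\sum_{\gamma\in S}a_\gamma\,t^{\varphi(\gamma)-m}\ \in\ Q[t].
$$
Then $f(1)=a$ and $f(0)=a_\delta\in\grE^*$.

We claim that $\Nrd(f)$ is symmetric. Let $\wi\grE=\bigoplus_{r\in\QQ}\grE\,t^r$
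be the group ring of $\QQ$ over $\grE$, and extend $\tau$ by $\tau(t^r)=t^r$. This
is a graded division algebra with grade group $\Gamma_\grE\oplus\QQ$, and
$q(\wi\grE)=Q\otimes_KL$, where $L\supseteq K(t)$ is the field of fractions of
$\bigoplus_r\grZ\,t^r$. By (N1), the reduced norm of $q(\wi\grE)$ extends those of
$Q$ and $Q(t)$. The rule
$$
\rho(c\,t^r)\,=\,c\,t^{r+\varphi(\gamma)}\qquad(c\in\grE_\gamma,\ r\in\QQ)
$$
defines a ring automorphism of $\wi\grE$, and hence of $q(\wi\grE)$. It commutes
with $\tau$, because $\tau$ preserves each $\grE_\gamma$. Now $f=t^{-m}\rho(a)$,
so by (N2)
$$
\Nrd(f)\,=\,t^{-mn}\rho(\Nrd(a)).
$$
This is symmetric because $\Nrd(a)$ is, proving the claim.

Prop.~\ref{prop:values}, applied with $D=Q$, now gives
$a\equiv a_\delta\pmod{\St Q}$. In particular,
$a_\delta\in\Stp Q\cap\grE^*=\Stp\grE$, and the class of $a_\delta$ maps to the
class of $a$.
\end{proof}

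The proof of the theorem is complete. We add two consequences. The first is the
identity \cite[(4.1)]{WY}, due to Yanchevski\u\i\ for finitely generated grade
groups, from which surjectivity is deduced in \cite{WY}.

\begin{corollary}
With $Q=q(\grE)$ as above, $\Stp Q=\big(\Stp Q\cap\grE_0^*\big)\cdot\St Q$.
\end{corollary}

\begin{proof}
Let $\Delta\subseteq\Gamma_\grE$ be the group of degrees of elements of $\St\grE$.
By Th.~\ref{th:main}, it suffices to show that every $a\in\Stp\grE$ has degree in
$\Delta$. Suppose that $\deg(a)\notin\Delta$; then $a$ is not symmetric.
Any $b\in\grE^*$ with $\deg(b)\notin\Delta$ satisfies $\tau(b)=-b$, since
$b+\tau(b)$ is symmetric and lies in $\grE_{\deg(b)}$.
As $\tau$ is unitary, there is a homogeneous $z_0\in\grZ$ with
$z=z_0-\tau(z_0)\ne0$, and then $\tau(z)=-z$.

If $b\in\grE^*$ has degree outside $\Delta$, then $bz$ is symmetric, so it lies in
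the subring $\grE_\Delta=\bigoplus_{\gamma\in\Delta}\grE_\gamma$. Thus
$\grE=\grE_\Delta+\grE_\Delta z\inv$, and taking $b=a$ shows that
$\deg(z)\notin\Delta$. If instead $\deg(b)\in\Delta$, it follows that
$\tau(bz)=-bz$, so $\tau(b)=b$. The antiautomorphism $\tau$ is therefore the
identity on $\grE_\Delta$. So $\grE_\Delta$ is commutative, and hence so is
$\grE$. But then $a=\Nrd(a)$ is symmetric, a contradiction.
\end{proof}

The second is obtained as in \cite[Cor.~4.1]{WY}.

\begin{corollary}[Stability Theorem, Yanchevski\u\i]
Let $\tau$ be a unitary involution on a division algebra $D$ of finite dimension
over its center, extended to $D(x)$ by $\tau(x)=x$. Then
$\SK(D,\tau)\cong\SK(D(x),\tau)$.
\end{corollary}

\begin{proof}
Apply Th.~\ref{th:main} to $\grE=D[x,x\inv]$, graded by the powers of $x$. Here
$q(\grE)=D(x)$, while $\Stp\grE=\Stp D\times\langle x\rangle$ and
$\St\grE=\St D\times\langle x\rangle$.
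\end{proof}

\section{Examples}

The proof produces explicit factorizations into symmetric elements. We illustrate
this for polynomials of degree one.

\begin{example}
Let $D$ and $\tau$ be as in \S\,3, and let $d\in D^*$. The reduced norm of $f=t-d$
is the reduced characteristic polynomial of $d$. If its coefficients are
symmetric, Lemma~\ref{lem:descent} gives $g\in D^*$ for which $tg-dg$ is
symmetric, i.e., both $g$ and $dg$ are symmetric. We recover the familiar fact
that such an element $d=(dg)\,g\inv$ is a product of two symmetric elements.
\end{example}

\begin{example}
Let $n\ge3$ and $\omega=e^{2\pi i/n}$. Let $\grE$ be the $\Z^2$-graded
$\mathbb{C}$-algebra generated by units $x,y$ subject to $xy=\omega yx$, and let
$\tau$ fix $x$ and $y$ and conjugate the scalars. The element $a=x+\omega y$ is
neither homogeneous nor symmetric, but $\Nrd(a)=(-1)^{n-1}(x^n+y^n)$ is symmetric.
Taking $\varphi(\deg x)=0$ and $\varphi(\deg y)=1$ in \S\,4 gives
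$f=x+\omega y\,t$. The constant $g=x^2$ satisfies Lemma~\ref{lem:descent}, because
$\tau(\omega yx^2)=\omega\inv x^2y=\omega yx^2$. Setting $t=1$ in $fg$ yields
$$
a\,=\,(x^3+\omega yx^2)\cdot x^{-2},
$$
a product of two symmetric elements of $q(\grE)$.
\end{example}

\end{document}
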